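\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Tors}{Tors}

\title[A short proof of the Nagel--Owens theorem]{A short proof of the Nagel--Owens theorem\\ on immersed disks in the four-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel and Owens bounded the number of positive double points of immersed disks spanning a link. When the bound is sharp, they produced a definite filling of the double branched cover containing a primitive system of $(-2)$-spheres. We give a short self-contained proof that uses no blow-ups, no $G$-signature theorem and no Novikov additivity. It also closes a gap in the original argument for primitivity.
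\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset S^3$ be an oriented link with a connected Seifert surface $S$. The signature $\sigma$ and nullity $\eta$ of $L$ are those of the symmetrised Seifert form
\[
q_S(a,b)=\lk(a,b^+)+\lk(a^+,b)
\]
on $H_1(S)$. Let $Y$ be the double cover of $S^3$ branched along $L$. We work in the smooth category. A proper immersion of a surface is \emph{normal} if its only multiple points are transverse interior double points.

\begin{theorem}
Let $F$ be a compact oriented surface without closed components, and put $k=\chi(F)$. Suppose that $F$ is normally immersed in $D^4$ with oriented boundary $L$, and with $p$ positive and $n$ negative double points. Then
\begin{equation}\label{ineq}
p\ \ge\ \frac{-\sigma-\eta+k-1}{2}.
\end{equation}
If equality holds, then $Y$ bounds a compact oriented smooth $4$-manifold $W$ such that:
\begin{itemize}
\item[(a)] $W$ is negative definite and $b_2(W)=2n-\sigma=2(p+n)+\eta-k+1$;
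\item[(b)] the restriction $H^1(W;\Q)\to H^1(Y;\Q)$ is an isomorphism;
\item[(c)] $W$ contains $p+n$ disjoint embedded spheres of self-intersection $-2$ whose classes span a primitive sublattice of $H_2(W;\Z)/\Tors$.
\end{itemize}
\end{theorem}

When $F$ consists of $k$ disks, this is exactly the main theorem of Nagel and Owens \cite[Theorem 1]{NO}. Allowing other surfaces costs nothing.

\subsection*{Previous work}
The Nagel--Owens theorem extends results for knots due to Cochran and Lickorish \cite[Theorem 3.7]{CL} and to Owens and Strle \cite[Theorem 2.2]{OS}. All three papers use the same method. They blow up the double points and take a double cover of the blown-up ball. Its signature is then computed from the $G$-signature theorem, the self-intersection of the capped-off branch surface, and Novikov additivity. I know of no other proof of the full statement. The recent refinement of McCoy and Park \cite[Proposition 5]{MP} also relies on this one. The inequality \eqref{ineq} alone has other proofs: by crossing changes for disks \cite[Lemma 2.2]{NO}, and from the Murasugi--Tristram inequality for general surfaces \cite[Lemma 2.2]{FP}.

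\subsection*{What is new}
We replace the double points by annuli and cap off with $S$. This gives a closed oriented surface in $S^4$ itself. Its double branched cover $M$ is visibly a boundary, so no signature formula is needed. The inequality \eqref{ineq} is then just the statement that a certain piece of $M$ has no more positive directions than $M$ has. If equality holds, the rest of $M$ is negative definite, and this gives (a). Parts (b) and (c) both follow from the fact that one homology group has odd order.

Thus the blow-ups, the self-intersection count, the $G$-signature theorem and Novikov additivity all disappear. We do not need the identity $\eta=b_1(Y)$ either. The argument for (c) also repairs a missing factor of $2$ in \cite{NO}; see Section~\ref{gap}.

The three lemmas below are classical. We include their short proofs, so that everything rests on textbook topology. Capping off with a Seifert surface already occurs in \cite{CL,NO}. Trading the resolution of a node for its smoothing goes back to Atiyah \cite{A}. For knots, classes dual to the spheres were found in \cite{OS} by an explicit construction of surfaces.

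\section{Three facts about double branched covers}

Over a ball or a sphere, a double branched cover is determined by its branch set, because meridians generate the first homology of the complement. Covers carry the lifted orientation. We write $b^+$ and $b^-$ for the numbers of positive and negative eigenvalues of an intersection form.

\begin{lemma}[\cite{V,KT}]\label{seifert}
Let $N_S$ be the double cover of $D^4$ branched along a connected Seifert surface $S$ whose interior has been pushed into the ball. Then $H_1(N_S;\Z)=0$, and the intersection form of $N_S$ is isomorphic to $q_S$.
\end{lemma}

\begin{proof}
Cutting $D^4$ along the trace of the push leaves a $4$-ball, in whose boundary the two sides of the cut form a bicollar $S\times[-1,1]$. So $N_S$ consists of two $4$-balls glued along this bicollar by $(x,t)\mapsto(x,-t)$. Mayer--Vietoris gives $H_1(N_S)=0$ and $H_2(N_S)\cong H_1(S)$. Here a cycle corresponds to the difference of $2$-chains that it bounds in the two balls. To intersect the classes of $a$ and $b$, move $b$ to $b^+$ in the first ball, which is $b^-$ in the second. The two balls contribute $\lk(a,b^+)$ and $\lk(a,b^-)=\lk(a^+,b)$.
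\end{proof}

For example, the Hopf link with linking number $\varepsilon=\pm1$ has an annulus as Seifert surface, the \emph{Hopf band}, with form $\langle-2\varepsilon\rangle$. Its bicollar is an unknotted solid torus, so the second ball is a $2$-handle attached along an unknot. The cover is therefore the disk bundle over $S^2$ of Euler number $-2\varepsilon$, with boundary $\RP^3$.

\begin{lemma}[Smith theory; compare \cite{LW}]\label{odd}
Let $X$ be a compact simply connected $4$-manifold, and let $\widetilde X\to X$ be a double cover branched along a nonempty connected properly embedded surface $K$. Then $H_1(\widetilde X;\Z)$ is finite of odd order.
\end{lemma}

\begin{proof}
Triangulate $(X,K)$ and lift the triangulation. A simplex has one lift if it lies in $K$, and two otherwise. With coefficients in $\Z/2$ we therefore have an exact sequence of chain complexes
\[
0\to C_*(X,K)\to C_*(\widetilde X)\to C_*(X)\to0,
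\]
where the first map sends a simplex to the sum of its two lifts. Both $H_1(X;\Z/2)$ and $H_1(X,K;\Z/2)$ vanish, the latter because $K$ is connected. Hence $H_1(\widetilde X;\Z/2)=0$.
\end{proof}

\begin{lemma}\label{closed}
Let $G\subset S^4$ be a closed connected oriented surface of genus $g$. The double cover $M$ of $S^4$ branched along $G$ exists, and $b^+(M)=b^-(M)=g$.
\end{lemma}

\begin{proof}
We describe $M$ by an equation, as in \cite{KN}. The normal bundle of $G$ is a complex line bundle. Pull it back to a tubular neighbourhood of $G$. Its tautological section trivialises it away from $G$, so the bundle and the section extend over $S^4$ with no new zeros. Since $H^2(S^4;\Z)=0$, the extended bundle is trivial. Thus $G=f^{-1}(0)$ for a function $f\colon S^4\to\C$ with regular value $0$.

Extend $f$ over $D^5$, keeping $0$ a regular value. Then
\[
\{(x,z)\in D^5\times\C : z^2=f(x)\}
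\]
is a regular level set, hence a compact oriented $5$-manifold. Its boundary is the required cover $M$, so $M$ has signature zero. Lemma~\ref{odd} and duality give $b_1(M)=b_3(M)=0$. Since $\chi(M)=2\chi(S^4)-\chi(G)=2+2g$, we get $b_2(M)=2g$.
\end{proof}

\section{Proof of the theorem}

Homology and cohomology have rational coefficients unless $\Z$ is shown.

\subsection*{Step 1: the inequality}
Put $d=p+n$. Choose small disjoint balls $B_1,\dots,B_d\subset\Int D^4$ around the double points. The immersed surface meets $\partial B_i$ in a Hopf link whose linking number is the sign of the double point. Replace the two disks in each $B_i$ by a pushed-in Hopf band with the same oriented boundary. Write $S^4=D^4\cup B_0$ with $B_0=-D^4$, and cap off $L$ by $-S$ pushed into $B_0$.

The result is a closed oriented embedded surface $G\subset S^4$. Its part outside the interiors of $B_1,\dots,B_d$ is connected, because every component of $F$ stays connected when punctured and is attached to the connected surface $S$. Hence $G$ is connected. Put $r=b_1(S)$. Since $\chi(G)=k-2d+(1-r)$, the genus of $G$ is
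\[
g=p+n+\frac{r-k+1}{2}.
\]

Let $M$ be the double cover of $S^4$ branched along $G$, let $N_i$ be the preimage of $B_i$, and put
\[
N=N_0\sqcup N_1\sqcup\dots\sqcup N_d,\qquad U=M\setminus\Int N.
\]
By Lemma~\ref{seifert}, the intersection form of $N$ is $(-q_S)\oplus\langle-2\rangle^{p}\oplus\langle2\rangle^{n}$. Therefore
\[
b^+(N)=n+\frac{r-\eta-\sigma}{2},\qquad b^+(N)-b^-(N)=n-p-\sigma.
\]
The map $H_2(N)\to H_2(M)$ preserves intersection numbers, so its image $I$ has $b^\pm(I)=b^\pm(N)$. Lemma~\ref{closed} now gives
\[
0\ \le\ b^+(M)-b^+(I)\ =\ g-b^+(N)\ =\ p-\frac{-\sigma-\eta+k-1}{2}.
\]
This is \eqref{ineq}. From now on assume equality, that is, $b^+(N)=g$.

\subsection*{Step 2: the definite filling}
Excision and duality give $H_j(M,U)\cong H^{4-j}(N)$. So the exact sequence of $(M,U)$ reads
\[
0=H^1(N)\to H_2(U)\to H_2(M)\to H^2(N),
\]
where the last map is given by intersection with classes of $N$. Thus $H_2(U)$, with its intersection form, is the orthogonal complement $I^\perp$ in $H_2(M)$.

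By assumption, $I$ contains a positive definite subspace $P$ of dimension $g=b^+(M)$. The form of $M$ is nondegenerate, so $P^\perp$ is negative definite. Hence its subspace $I^\perp=H_2(U)$ is negative definite. Moreover $I=P\oplus(I\cap P^\perp)$ has dimension $g+b^-(N)$, so
\[
b_2(U)=2g-\dim I=b^+(N)-b^-(N)=n-p-\sigma.
\]

The boundary of $U$ consists of $Y$ and $d$ copies of $\RP^3$. Since $\RP^3$ has an orientation-reversing diffeomorphism, we can fill each copy, compatibly with orientations, by a disk bundle $E_i$ over $S^2$ of Euler number $-2$. Define
\[
W=U\cup E_1\cup\dots\cup E_d,
\]
so that $\partial W=Y$. As $\RP^3$ is a rational homology sphere, Mayer--Vietoris gives an orthogonal decomposition $H_2(W)=H_2(U)\oplus\langle-2\rangle^d$. So $W$ is negative definite, and $b_2(W)=(n-p-\sigma)+d=2n-\sigma$. By equality in \eqref{ineq}, this number is also $2(p+n)+\eta-k+1$. This proves (a).

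\subsection*{Step 3: first cohomology and primitivity}
The manifold $U\cup N_0$ is the double branched cover of $S^4\setminus\Int(B_1\cup\dots\cup B_d)$, and we saw in Step 1 that the branch set is connected. Since $N_0$ is connected, $H_1(U,Y;\Z)\cong H_1(U\cup N_0,N_0;\Z)$ is a quotient of $H_1(U\cup N_0;\Z)$. By Lemma~\ref{odd},
\begin{equation}\label{key}
H_1(U,Y;\Z)\ \text{ is finite of odd order.}
\end{equation}

Each $E_i$ is attached to $U$ as a $2$-handle and a $4$-handle, so \eqref{key} gives $H^1(W,Y)=0$. In the exact sequence
\[
0\to H^1(W)\to H^1(Y)\to H^2(W,Y)\to H^2(W),
\]
the last map is the adjoint of the intersection form. It is injective by (a). This proves (b).

The zero sections of the $E_i$ are disjoint embedded spheres of self-intersection $-2$. Let $x_i\in H_2(W;\Z)$ be their classes. A fibre disk of $E_i$ meets the zero section once. Its boundary defines a class in $H_1(\partial E_i;\Z)=\Z/2$, which must vanish in $H_1(U,Y;\Z)$ by \eqref{key}. So we can add a $2$-chain in $U$ to the fibre to obtain a class $y_i\in H_2(W,Y;\Z)$. Since $U$ misses all the spheres, suitable orientations give
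\[
x_i\cdot y_j=\delta_{ij}.
\]
The map $\alpha\mapsto\sum_i(\alpha\cdot y_i)\,x_i$ therefore retracts $H_2(W;\Z)/\Tors$ onto the span of the $x_i$. Hence this span is a direct summand, that is, a primitive sublattice. This proves (c). \qed

\section{A remark on the original primitivity argument}\label{gap}

This section is not needed for the proof. At the end of the proof of \cite[Proposition 2.3]{NO} (arXiv version), the classes $x_i$ are pushed down to the blown-up ball, and their images are said to have square $-1$. However, each sphere covers an exceptional sphere $e_i$ twice, so the image of $x_i$ is $2e_i$. From a relation $m\alpha=\sum c_ix_i$ modulo torsion, that argument gives only $m\mid 2c_i$, whereas primitivity requires $m\mid c_i$. The prime $2$ matters: the lattice argument for the link $L9a10$ in \cite{NO} uses primitivity to exclude a sublattice of index two.

A global input such as \eqref{key} is necessary. Take a flat disk bounded by the unknot, together with an embedded $2$-sphere meeting it transversally in two points. Here $k=3$, $p=n=1$ and $\sigma=\eta=0$, so equality holds in \eqref{ineq}. The surface $G$ is connected, so Steps 1 and 2 still apply. They give $b_2(W)=2$ and $\partial W=S^3$. The lattice of $W$ is then unimodular, and the two $(-2)$-spheres span a sublattice of index two. What fails is the connectedness of the branch set in Step 3, which holds whenever $F$ has no closed components.

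\end{document}
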